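\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,microtype}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tH}{\mathbb{H}}
\newcommand{\Qbar}{\overline{\bf Q}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\an}{\mathrm{an}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[The Manin--Drinfeld principle in non-arithmetic towers]{The failure of the Manin--Drinfeld principle in non-arithmetic congruence towers}
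\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Manin--Drinfeld theorem fails for the congruence covers of every non-arithmetic triangle group with a cusp, of every non-arithmetic Teichm\"uller curve, and more generally of every curve with Zariski dense monodromy passing through a cusp of a Hilbert modular variety of dimension at least $2$. The failure is as large as it can be. For all but finitely many prime levels of degree one, the only relations between the cusps in the Jacobian come from level one. In particular there are no new modular units and no new rational Eisenstein cycles. The proof is a lower bound for the N\'eron--Tate height of a cuspidal divisor, obtained place by place from one superharmonic function built out of periods.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a totally real field of degree $g$, with ring of integers $\sO$. Let $U$ be a smooth connected complex curve, with smooth compactification $X$. Consider an abelian scheme $A\to U$ of relative dimension $g$, with an action of $\sO$ and an $\sO$-linear polarization. The first homology group $\Lambda$ of a fibre is an $\sO$-module of rank $2$, and the monodromy group $\Gamma$ is a subgroup of $\SL(\Lambda)$. A point of $X-U$ is a {\it cusp} if its local monodromy has infinite order. We assume that
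\begin{itemize}
\item[(a)] the set $\partial$ of cusps is not empty;
\item[(b)] $\Gamma$ is Zariski dense in $\prod_{\sigma:F\to\R}\SL_2(\R)$.
\end{itemize}
Given (a), condition (b) holds if the generic fibre of $A$ is geometrically simple (Remark~\ref{simple}).

Let $\gp$ be a prime of $\sO$ of degree one, so that $\sO/\gp=\F_p$. The kernel of $\pi_1(U)\to\SL(\Lambda/\gp\Lambda)$ defines a Galois covering of compact curves $\pi:X(\gp)\to X$. For $p$ large its group is $G=\SL(\Lambda/\gp\Lambda)\simeq\SL_2(\F_p)$, by strong approximation \cite{MVW}. The set of cusps of $X(\gp)$ is $\partial_\gp=\pi^{-1}(\partial)$. We say that a cuspidal divisor
\[
D=\sum_{y\in\partial_\gp}a_y[y]\in\Z[\partial_\gp]
\]
is {\it new} if $\pi_*D=0$, and we put $\|D\|^2=\sum_y a_y^2$. Every cuspidal divisor has a multiple which is the sum of a new divisor and of a divisor pulled back from $X$.

When $g=1$ and $A$ is the universal elliptic curve over a congruence modular curve, the theorem of Manin and Drinfeld \cite{Ma,Dr} says that every cuspidal divisor of degree zero is torsion in the Jacobian. Banerjee and Merel \cite{BM1} made this theorem explicit in terms of {\it Eisenstein cycles}: these are the real homology classes, relative to the cusps, on which all holomorphic differentials vanish, and the theorem amounts to their rationality. Our aim is to find out what remains of this when $g\geq2$. This case contains the congruence covers of the non-arithmetic triangle groups with cusps \cite{CW,CV} and of the non-arithmetic Teichm\"uller curves \cite{Mo}.

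Let us first recall what is known beyond the congruence subgroups of $\SL_2(\Z)$. The Manin--Drinfeld principle holds for the Fermat curves (Rohrlich \cite{Ro}), and it can fail for their Heisenberg coverings \cite{BM3}. Scholl \cite{Sc}, Murty and Ramakrishnan \cite{MR}, Banerjee and Merel \cite{BM2} and Burrin \cite{Bu} have given criteria for it. They ask whether certain numbers, defined analytically, are rational or algebraic, and this is hard to decide in a given family. At the end of \cite{Bu}, Burrin asks when the rationality passes from a Fuchsian group to its normal subgroups, with the triangle groups as an example. The result closest to ours is due to Tiwari \cite[Theorem E]{Ti}. It concerns one curve, of genus $5$ and level dividing $11$ for the triangle group $(2,5,\infty)$, whose five cusps are shown to be independent by a certified numerical computation. We know of no earlier result of this kind for infinitely many prime levels.

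\begin{thm}\label{main}
Suppose that $g\geq2$ and that {\rm(a)} and {\rm(b)} hold. For all but finitely many primes $\gp$ of degree one, every non-zero new cuspidal divisor has infinite order in the Jacobian of $X(\gp)$.
\end{thm}

This is deduced from a quantitative statement. Denote by $\hat h(D)=\langle D,D\rangle$ the N\'eron--Tate pairing of $D$ with itself, normalized so as not to depend on the number field.

\begin{thm}\label{height}
Suppose moreover that $A\to U$ is defined over $\Qbar$. There exists $\kappa>0$ such that, for all but finitely many primes $\gp$ of degree one and all new cuspidal divisors $D$ on $X(\gp)$, one has
\[
\hat h(D)\geq\frac{\kappa}{p}\,\|D\|^2 .
\]
\end{thm}

Theorem~\ref{height} follows from three local estimates, Propositions~\ref{away}, \ref{atp} and \ref{arch}. We do not treat the primes of higher residue degree, and we have not made the finite set of exceptions explicit.

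\begin{cor}\label{units}
Under the hypotheses of Theorem~\ref{main}, for all but finitely many $\gp$ of degree one:

1) The cuspidal subgroup of the Jacobian of $X(\gp)$ has rank at least $|\partial_\gp|-|\partial|$.

2) Every rational function on $X(\gp)$ with cuspidal divisor is a function on $X$.

3) Every Eisenstein cycle in $\HH_1(X(\gp),\partial_\gp,\Q)$ is invariant under $G$.
\end{cor}

\begin{cor}\label{fuchs}
Let $\Gamma\subset\SL_2(\sO)$ be a non-cocompact lattice of $\SL_2(\R)$ with invariant trace field $F\neq\Q$, commensurable with a triangle group or with the Veech group of a Teichm\"uller curve. Let $\Gamma(\gp)$ be the kernel of reduction modulo $\gp$. For all but finitely many $\gp$ of degree one, every torsion cuspidal divisor of the compactification of $\Gamma(\gp)\backslash\tH$ is invariant under $\Gamma$.
\end{cor}

Every non-arithmetic triangle group with a cusp, and every non-arithmetic Veech lattice, has a subgroup of finite index conjugate to such a $\Gamma$. For the Hecke group $(2,n,\infty)$ with $n\geq5$ odd, one can take the group itself. Its curve $X_0(\gp)$ has two cusps, and we find that $[0]-[\infty]$ has infinite order for almost all $\gp$ of degree one. For $n=3$ this class has order the numerator of $(p-1)/12$. By \cite[Theorem 1]{Bu}, Corollary~\ref{fuchs} also shows that the Rademacher symbols of $\Gamma(\gp)$ are not all rational.

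Here is the method. The height of a cuspidal divisor is a sum of local terms; K\"uhn \cite{Ku} used this to relate it to scattering constants. We do not compute these terms. We bound them by means of a superharmonic function $\Psi$, the logarithmic size of the shortest multiplicative period of $A$, which makes sense at all places. The finite places prime to $p$ then contribute a non-negative amount to the height. The loss at the places above $p$ is negligible, because there are many supersingular points. The gain comes from the archimedean places, where $\Psi$ is harmonic if $g=1$ and is not harmonic if $g\geq2$. The idea of comparing the complex and the $\ell$-adic sizes of a neighbourhood of a cusp is familiar from the work of Calegari, Dimitrov and Tang \cite{CDT}, though we use none of their results.

\section{Periods and the function $\Psi$}\label{periods}

Until section~\ref{end}, we assume that $g\geq2$, that $A\to U$ is defined over $\Qbar$, and that $A[15]$ is constant. The local monodromies are then unipotent, and $A$ extends to a semi-abelian scheme over $X$ with an action of $\sO$. We enlarge $U$ so that $U=X-\partial$. A semi-abelian variety of dimension $g$ with an action of $\sO$ is an abelian variety or a torus, since the character group of its toric part is an $\sO$-module. Hence the fibres at the cusps are tori.

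Fix a number field $K$, containing a normal closure of $F$, over which all these data and the cusps are defined and these tori are split. For a place $v$ of $K$, let $\C_v$ be the completed algebraic closure of $K_v$, with the absolute value extending the usual one on $\Q$. Condition (b) can be read on the $\ell$-adic monodromy, so it holds at every archimedean place.

We use the uniformization of degenerating abelian varieties \cite[Chapters II--IV]{FC}, \cite{BL}, in the following form. Over a complete non-archimedean field, a fibre of $A$ with split toric reduction is a quotient $\Hom(M,\mathbb{G}_m)/L$, where $L$ and $M$ are invertible $\sO$-modules. This gives a homomorphism $\nu\mapsto q^\nu$ from $S=L\otimes_\sO M$ to the multiplicative group. The polarization is an $\sO$-linear map $\lambda:L\to M$. Let $S_+\subset S$ be the set of totally positive $F$-multiples of an element $l\otimes\lambda(l)$, $l\ne0$. If we identify $S$ with a fractional ideal so that $S_+$ consists of its totally positive elements, then
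\begin{equation}\label{pos}
-\log|q^\nu|=\sum_\sigma\sigma(\nu)\,y_\sigma,\qquad\text{with all }y_\sigma>0 .
\end{equation}
We define
\begin{equation}\label{Psi}
\Psi=\min_{\nu\in S_+}\bigl(-\log|q^\nu|\bigr)>0 .
\end{equation}
In a family with toric reduction, the $q^\nu$ are \'etale locally invertible analytic functions. By \eqref{pos}, the function $\Psi$ is then locally the minimum of finitely many harmonic functions, so it is superharmonic.

At an archimedean place, write $U(\C)=\Pi\backslash\tH$. An $F$-line $\ell\subset\Lambda\otimes\Q$ presents the fibre $A_z$, for $z\in\tH$, as the quotient of the torus $\mathrm{Lie}(A_z)/(\Lambda\cap\ell)$ by $L=\Lambda/(\Lambda\cap\ell)$. So \eqref{Psi} defines a positive superharmonic function $\Psi_\ell$ on all of $\tH$, invariant under the stabilizer of $\ell$ in $\Pi$. Explicitly, a suitable basis of $\Lambda\otimes\Q$ identifies $\Gamma$ with a subgroup of $\SL_2(F)$, the stabilizer of $\ell$ being upper triangular, and
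\[
q^\nu=\exp\Bigl(2\pi i\sum_\sigma\sigma(\nu)\tau_\sigma(z)\Bigr),
\]
where the period map $\tau_\sigma:\tH\to\tH$ is holomorphic and equivariant for the $\sigma$-conjugate of the monodromy. Near a cusp, $\Psi$ will mean $\Psi_\ell$ for the line $\ell$ fixed by the local monodromy.

Let $c\in\partial$. The uniformization over the completion of $K(X)$ at $c$ gives Laurent series $q^\nu$ with coefficients in $K$. At every place, they converge near $c$ and give the periods just described. Let $m_c\geq1$ be the minimum of $\ord_c q^\nu$ on $S_+$, and let it be attained at $\nu_c$. After enlarging $K$, we choose a local parameter $t_c\in K(X)$ such that
\begin{equation}\label{param}
q^{\nu_c}=t_c^{m_c}(1+O(t_c)).
\end{equation}
Near $c$, at any place, we write $s=-\log|t_c|$.

\begin{lemma}\label{cusp}
At every place, $\Psi-m_cs$ is bounded near $c$, and its upper limit at $c$ is at most $0$.
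\end{lemma}

\begin{proof}
The upper bound follows from \eqref{param}. The function $-\log|q^\nu|-s\ord_cq^\nu$ is linear in $\nu$, so it is $O(\|\nu\|)$ on a fixed small disc. By \eqref{pos}, applied to the valuation $\ord_c$, we have $\|\nu\|\ll\ord_cq^\nu$ on $S_+$. Hence there is a constant $C$ such that $-\log|q^\nu|\geq(s-C)\ord_cq^\nu\geq m_c(s-C)$ for all $\nu\in S_+$ and $s\geq C$.
\end{proof}

The next lemma is the only point where we use that $g\geq2$.

\begin{lemma}\label{strict}
At an archimedean place, let $\ell$ be the line fixed by the monodromy of a parabolic element of $\Pi$. Then $\Psi_\ell$ is not harmonic on $\tH$.
\end{lemma}

\begin{proof}
Suppose it is. Let $\nu$ attain the minimum \eqref{Psi} at some point. The function $-\log|q^\nu|-\Psi_\ell$ is harmonic, non-negative, and has a zero. So it vanishes, and $\Psi_\ell\gg\max_\sigma\operatorname{Im}\tau_\sigma$ on $\tH$. On the other hand $S_+$ is stable under the squares of the units of $\sO$, so Dirichlet's unit theorem gives $\Psi_\ell\ll(\prod_\sigma\operatorname{Im}\tau_\sigma)^{1/g}$. Fix two embeddings $\sigma\neq\sigma'$. We have shown that $\operatorname{Im}\tau_\sigma\asymp\operatorname{Im}\tau_{\sigma'}$ on $\tH$.

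Evaluating along a $\Pi$-orbit, we find that the bottom rows of $\sigma(\gamma)$ and $\sigma'(\gamma)$ have comparable norms, uniformly for $\gamma\in\Gamma$. Apply this to $\gamma$ and to $\gamma_0\gamma$, where $\gamma_0\in\Gamma$ is fixed and not upper triangular. We obtain $\|\sigma(\gamma)\|\asymp\|\sigma'(\gamma)\|$. Taking powers, we see that $\sigma(\gamma)$ and $\sigma'(\gamma)$ have the same spectral radius. Thus
\[
\sigma(\tr\gamma)^2=\sigma'(\tr\gamma)^2\qquad\text{whenever }|\sigma(\tr\gamma)|>2 .
\]
The group $\Gamma$ contains a matrix $T=\left(\begin{smallmatrix}1&n\\0&1\end{smallmatrix}\right)$ with $n\neq0$, and $\tr(\gamma T^k)=\tr\gamma+kn\gamma_{21}$. If $\gamma_{21}\neq0$, the equality holds for $\gamma T^k$ for all large $k$. It is polynomial in $k$, so it holds for $k=0$. Therefore $\sigma(\gamma_{21})\bigl(\sigma(\tr\gamma)^2-\sigma'(\tr\gamma)^2\bigr)$ vanishes on $\Gamma$. This contradicts (b).
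\end{proof}

\section{Heights of cuspidal divisors}

We write $Y=X(\gp)$. We take $p$ so large that the group of $\pi$ is $G$ and that the monodromy at each cusp is non-trivial modulo $\gp$. The stabilizer in $G$ of a cusp $y$ then has order $p$. If $y$ lies above $c$, we put $m_y=m_c$, and we choose a local parameter $z_y\in\Qbar(Y)$ such that $z_y^p/t_c$ takes the value $1$ at $y$.

Let $D=\sum a_y[y]$ be a new cuspidal divisor. Let $v$ be a place of $K$, extended in any way to $\Qbar$. Denote by $Y^{\an}$ the Riemann surface or the Berkovich curve of $Y$ over $\C_v$; for potential theory on the latter we refer to \cite{Th}. There is a harmonic function $u$ on $Y^{\an}-\partial_\gp$, unique up to a constant, such that the limit
\[
u^*(y)=\lim_{x\to y}\bigl(u(x)+a_y\log|z_y(x)|\bigr)
\]
exists at every cusp. It is N\'eron's local function for $D$. We put
\[
E_v(D)=\sum_ya_yu^*(y).
\]
N\'eron's formula for the height reads \cite[\S\S4--5]{Gr}
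\begin{equation}\label{neron}
\hat h(D)=-\sum_{v}\frac{[K'_v:\Q_v]}{[K':\Q]}\,E_v(D),
\end{equation}
where $v$ runs over the places of a finite extension $K'$ of $K$ over which $Y$, its cusps and the $z_y$ are defined. (Pair $D$ with $D-\operatorname{div}f$, where $f/z_y^{a_y}$ takes the value $1$ at each cusp $y$. The local function of this divisor is $u+\log|f|$, whose value at $y$ is $u^*(y)$.)

We therefore need upper bounds for $E_v(D)$. Ours will depend only on the place of $K$ below $v$.

\section{The finite places prime to $p$}

Let $v$ be a finite place of $K$. Over a finite extension of $K_v$, the curve $X$ has a semistable model $\mathcal X$ over which $A$ extends to a semi-abelian scheme. Indeed $(A\times A^\vee)^4$ is principally polarized, so it extends over any model that maps to a toroidal compactification of level $3$ or $5$ \cite[IV.6]{FC}. Its endomorphisms, hence its direct factors, extend as well \cite[I.2.7]{FC}.

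Let $Z$ be the closed subset of the special fibre above which this scheme is a torus. Its inverse image $\Omega\subset X^{\an}$ under reduction is open and contains the cusps, and $\Psi$ is defined on $\Omega-\partial$. The boundary of $\Omega$ consists of the points of type $2$ attached to the components that meet $Z$ without being contained in it.

We fix a finite set $\Sigma$ of places, containing those that divide $30$, the discriminant of $F$ or the degree of the polarization, such that the following holds for finite $v\notin\Sigma$. The model $\mathcal X$ is smooth, the cusps are disjoint sections, and $A$ is abelian away from them. The function $t_c$ is a coordinate on the residue disc of $c$, and each $q^\nu$ is a power of $t_c$ times a unit of $\sO_{K_v}[[t_c]]$. For each $\sigma:F\to K$, the $\sigma$-component of the Kodaira--Spencer map is non-zero modulo $v$. The last condition can be met because the $\tau_\sigma$ are not constant.

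\begin{lemma}\label{single}
For $p$ large, and for every finite place $v\nmid p$, each boundary point of $\Omega$ has only one preimage in $Y^{\an}$.
\end{lemma}

\begin{proof}
Let $E$ be the normalization of the corresponding component, a curve over the algebraic closure of a finite field. The decomposition group of the boundary point is the image $H\subset G$ of the Galois group of the function field of $E$ acting on $A[\gp]$. We have to show that $H=G$. For $v\notin\Sigma$ the covering is tame along the cusps, and this follows from Grothendieck's specialization theorem.

There remain finitely many pairs $(v,E)$, for which we follow an argument of Serre \cite{Se}. Let $k$ be a finite field of definition of $E$, of $A_E$ with its $\sO$-action, of a point $e_0$ with abelian fibre, and of a point $e_1$ whose fibre is a split torus. For $p$ large, the inertia at $e_1$ acts on $A[\gp]$ through a group of order $p$, whose fixed line is the $\gp$-torsion $\mu_p$ of the torus.

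Suppose that $H\neq G$. Two distinct subgroups of order $p$ generate $G$, so $H$ has only one. Hence the line above is stable under the Galois group of $k(E)$, which acts on it by a character $\chi$. All inertia groups act unipotently, so $\chi$ is unramified. We have $\chi(\mathrm{Frob}_{e_1})=|k|$. By class field theory, $\chi(\mathrm{Frob}_{e_0})^h=|k|^h$, where $h$ is the order of $\mathrm{Pic}^0(E)(k)$. So $p$ divides the degree of the endomorphism $\mathrm{Frob}^h-|k|^h$ of $A_{e_0}$. This integer is independent of $\gp$, and it is non-zero by Weil's theorem. Hence $p$ is bounded.
\end{proof}

We shall use twice the Schur test in the following form. If $(k_{yy'})$ is a real symmetric matrix with non-negative entries off the diagonal, then
\begin{equation}\label{schur}
\sum_{y,y'}a_ya_{y'}k_{yy'}\leq\sum_y\frac{a_y^2}{m_y}\sum_{y'}m_{y'}k_{yy'},
\end{equation}
because $2a_ya_{y'}\leq a_y^2m_{y'}/m_y+a_{y'}^2m_y/m_{y'}$, with equality for $y=y'$.

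\begin{prop}\label{away}
For $p$ large, one has $E_v(D)\leq0$ for all finite places $v\nmid p$ and all new $D$.
\end{prop}

\begin{proof}
Since $D$ is new, $\sum_{\gamma\in G}u\circ\gamma$ is harmonic on $Y^{\an}$, hence constant. We normalize $u$ so that this constant is $0$. Let $W=\pi^{-1}(\Omega)$. By Lemma~\ref{single}, the boundary points of $W$ are fixed by $G$. So $u$ vanishes at these points.

We note that $W\neq Y^{\an}$; otherwise the non-constant superharmonic function $\Psi\circ\pi$ would attain its minimum. Let $g_y\geq0$ be the Green function of $W$ with pole at $y$, which vanishes on the boundary. Put $g_{yy'}=g_y(y')$ for $y'\neq y$, and let $g_{yy}$ be the limit of $g_y+\log|z_y|$ at $y$. This matrix is symmetric. We have $u=\sum a_yg_y$ on $W$, and so
\[
E_v(D)=\sum_{y,y'}a_ya_{y'}g_{yy'} .
\]
Consider the function $\Psi\circ\pi-p\sum_ym_yg_y$. It is superharmonic on $W-\partial_\gp$, bounded near the cusps by Lemma~\ref{cusp}, and its lower limit at the boundary is non-negative. By the minimum principle it is non-negative. Approaching a cusp $y$ and using Lemma~\ref{cusp} again, we get $\sum_{y'}m_{y'}g_{yy'}\leq0$. We conclude by \eqref{schur}.
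\end{proof}

\section{The places above $p$}

Let $v\mid p$, with $p$ so large that $v\notin\Sigma$. Let $\bar X$ be the geometric special fibre of $\mathcal X$ and $\xi\in X^{\an}$ the corresponding point. Since $F_\gp=\Q_p$, there is a unique $\sigma:F\to K$ through which $v$ induces $\gp$, and $A[\gp^\infty]$ is a $p$-divisible group of height $2$ and dimension $1$ away from the cusps. Let $\omega$ be the $\sigma$-component of the Hodge bundle. Its degree is at least $1$, since it is the integral of the curvature of the Hodge metric and $\tau_\sigma$ is not constant. The Verschiebung defines the partial Hasse invariant $\mathrm{Ha}\in\HH^0(\bar X,\omega^{p-1})$. It is non-zero at the cusps, and it vanishes exactly where $A[\gp^\infty]$ is not ordinary.

The next lemma is Igusa's classical argument. See \cite{BLi} for a study of these Hasse invariants when $X$ has genus zero.

\begin{lemma}\label{hasse}
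There is a constant $C_0$, independent of $\gp$ and $v$, such that $\mathrm{Ha}$ has at least $p-C_0$ simple zeros.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the $\sigma$-component of the first de Rham cohomology, and let $\mathcal N\subset\mathcal H$ be the kernel of the Verschiebung. The line bundle $\mathcal N$ is the image of the Frobenius, so it is locally generated by a horizontal section $e_1$. The Hasse invariant is the map $\omega\to\mathcal H/\mathcal N$. Near one of its zeros, complete $e_1$ to a basis $(e_1,e_2)$ of $\mathcal H$. Then $\omega$ is generated by $e_1+fe_2$, where $f$ has the same order $r$ as $\mathrm{Ha}$. Since
\[
\nabla(e_1+fe_2)=e_2\,df+f\,\nabla e_2,
\]
the Kodaira--Spencer map $\omega\to(\mathcal H/\omega)\otimes\Omega^1(\log\partial)$ vanishes there to order at least $r-1$. This map is a non-zero section of a line bundle on $\bar X$, whose degree $d$ is bounded independently of $\gp$ and $v$. As $r\leq2(r-1)$ for $r\geq2$, the multiple zeros of $\mathrm{Ha}$ contribute at most $2d$ to its degree, which is at least $p-1$.
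\end{proof}

At a simple zero $x$, the completed local ring of $\mathcal X$ is, after extension of scalars, the universal deformation ring of $A_x[\gp^\infty]$, because the Hasse invariant is a parameter of that ring modulo $p$. By the theorem of Serre and Tate, $A[\gp^\infty]$ over the residue disc of $x$ is isomorphic to the $p$-divisible group of the universal elliptic curve over a supersingular disc. We deduce two facts from \cite[Chapters 12 and 13]{KM}.
\begin{itemize}
\item[(i)] The character by which the Galois group of the function field of $\bar X$ acts on the \'etale quotient of $A[\gp]$ maps the inertia at $x$ onto $\F_p^\times$.
\item[(ii)] Over the residue disc of $x$, the subgroups of order $p$ of $A[\gp]$ are parametrized by the annulus $|p|<|w|<1$.
\end{itemize}

\begin{prop}\label{atp}
For $p$ large, $v\mid p$ and $D$ new, one has
\[
E_v(D)\leq\frac{|\partial|\log p}{p\,(p-C_0)}\,\|D\|^2 .
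\]
\end{prop}

\begin{proof}
Over the punctured residue disc of a cusp $c$, the group $A[\gp]$ is an extension of $\Z/p\Z$ by $\mu_p$ whose Kummer class is a period $q^\nu$. The order $k$ of $q^\nu$ at $c$ is prime to $p$, since the local monodromy is non-trivial. So $q^\nu=t^k$ for a coordinate $t$ with $|t|=|t_c|$. Hence the preimage of the residue disc in $Y^{\an}$ is a disjoint union of open discs with coordinate $t^{1/p}$. Each of them contains one cusp $y$ and has one boundary point $\xi_y$, which lies above $\xi$. On this disc $u+(a_y/p)\log|t_c|$ is harmonic, hence constant. Thus $u^*(y)=u(\xi_y)$.

The stabilizer of $\xi_y$ in $G$ preserves the connected part of $A[\gp]$, so it lies in a Borel subgroup $B$. It contains the stabilizer of $y$, which has order $p$. By (i) it is equal to $B$. So $\pi^{-1}(\xi)\simeq{\bf P}^1(\F_p)$, and $|\partial|(p-1)$ cusps are attached to each of its points. For $\eta\in\pi^{-1}(\xi)$, put $b_\eta=\sum_{\xi_y=\eta}a_y$. We have
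\[
\sum_\eta b_\eta=0,\qquad\sum_\eta b_\eta^2\leq|\partial|(p-1)\|D\|^2,\qquad E_v(D)=\sum_\eta b_\eta u(\eta).
\]
Outside the discs, $u$ is the potential of the measure $b=\sum b_\eta\delta_\eta$. So $E_v(D)$ is the energy $Q(b)$ of $b$ on a skeleton of $Y^{\an}$, viewed as an electrical network. The quadratic form $Q$ is invariant under $G$, which acts doubly transitively on $\pi^{-1}(\xi)$. Hence $Q(b)=r\sum b_\eta^2$ for a constant $r\geq0$.

To bound $r$, we pass to the curve $Y/B$ of subgroups of order $p$ of $A[\gp]$. It has two points $\xi_0$ and $\xi_1$ above $\xi$. Both lie in the boundary of each annulus given by (ii). By Lemma~\ref{hasse}, they are joined by at least $p-C_0$ disjoint open segments of length $\log p$. So the effective resistance $R$ between them is at most $\log p/(p-C_0)$. The pullback of $\delta_{\xi_0}-\delta_{\xi_1}$ to $Y^{\an}$ is $\pm|B|\,b^0$, where
\[
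b^0=\delta_\eta-\frac1p\sum_{\eta'\neq\eta}\delta_{\eta'}
\]
and $\eta$ is the point fixed by $B$. Pullback multiplies energies by the degree $|B|$. Therefore
\[
r\leq Q(b^0)=\frac{R}{|B|}=\frac{R}{p(p-1)},
\]
and the proposition follows.
\end{proof}

\section{The archimedean places}

\begin{prop}\label{arch}
Let $v$ be an archimedean place of $K$. There exists $\delta>0$ such that, for $p$ large and $D$ new,
\[
E_v(D)\leq-\frac{\delta}{p}\,\|D\|^2 .
\]
\end{prop}

The proof occupies this section. The implied constants are independent of $\gp$, of $D$ and of the time $\theta$ below. We give $U(\C)=\Pi\backslash\tH$ and its coverings the hyperbolic metric. Let $\Delta$ be $1/2\pi$ times the positive Laplacian, and let $P_\theta=e^{-\theta\Delta}$ be the heat operator.

By (b) and the theorem of Salehi Golsefidy and Varj\'u \cite[Theorem 1]{SGV}, the Cayley graphs of the groups $G$, with respect to a fixed set of generators of $\Pi$, form a family of expanders. By the comparison theorem of Brooks and Burger, in the form \cite[Appendix A]{EHK}, there is $\lambda_0>0$, independent of $\gp$, such that
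\begin{equation}\label{gap}
\Delta\geq\lambda_0\quad\text{on the functions of mean zero in }L^2(Y-\partial_\gp).
\end{equation}

\subsection*{An expression of $E_v(D)$ by the heat operator}
Choose $s_0$ so large that the conditions $s>s_0$ define disjoint coordinate discs about the cusps of $X$, on which $\Psi\geq m_c(s-s_0)$. This is possible by Lemma~\ref{cusp}. Let $\beta$ be a smooth convex function on $\R$, with $\beta=0$ on $(-\infty,s_0+1]$ and $\beta'=1$ on $[s_0+2,\infty)$. Put
\[
\gamma_\beta=\int_\R(s-\beta(s))\beta''(s)\,ds .
\]
Let $\eta_c$ be equal to $\beta(s)$ on the disc about $c$ and to $0$ elsewhere, and let $\phi_c=-\Delta\eta_c$. The function $\phi_c$ is smooth and non-negative, with compact support in $U(\C)$. It is the density of the rotation invariant probability measure $\beta''(s)\,ds\,d(\arg t_c)/2\pi$. For a cusp $y$ above $c$, let $\eta_y$ and $\phi_y$ be the pullbacks of $\eta_c$ and $\phi_c$ to the disc about $y$, extended by $0$. The integral of $\phi_y$ is $p$.

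The function $f=p^{-1}\sum a_y\phi_y$ has mean zero, and $p\|f\|_2^2\ll\|D\|^2$. Near a cusp, $\Delta^{-1}f$ is harmonic and square integrable, so it extends harmonically. Hence we may take
\[
u=p^{-1}\sum_ya_y\eta_y+\Delta^{-1}f .
\]
The function $u-a_ys/p$ is harmonic on the disc about $y$, with value $u^*(y)$ at the centre. Averaging it against $\phi_y/p$ gives $u^*(y)=p^{-1}\langle\phi_y,\Delta^{-1}f\rangle-a_y\gamma_\beta/p$. So $pE_v(D)=p\langle f,\Delta^{-1}f\rangle-\gamma_\beta\|D\|^2$. Put
\[
K_\theta(y,y')=p^{-1}\langle\phi_y,P_\theta\phi_{y'}\rangle .
\]
Since $\Delta^{-1}f=\int_0^\infty P_\theta f\,d\theta$, we obtain from \eqref{gap}, for every $T>0$,
\begin{equation}\label{heat}
pE_v(D)=\int_0^T\sum_{y,y'}a_ya_{y'}K_\theta(y,y')\,d\theta-\gamma_\beta\|D\|^2+O\bigl(e^{-\lambda_0T}\|D\|^2\bigr).
\end{equation}
The matrix $K_\theta$ is symmetric and $G$-invariant, with non-negative entries. Its row sums are at most $\max_c\sup\phi_c$.

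We say that two cusps are {\it parallel}, and write $y\parallel y'$, if they have the same stabilizer in $G$. We treat the two kinds of pairs separately.

\begin{lemma}\label{transverse}
One has $\sum_{y\nparallel y'}a_ya_{y'}K_\theta(y,y')\ll p^{-1/2}\|D\|^2$.
\end{lemma}

\begin{proof}
It is enough to consider the terms with $y$ above a given cusp $c$ and $y'$ above a given cusp $c'$. Identify both fibres, as $G$-sets, with $\F_p^2-\{0\}$. Parallel cusps then correspond to proportional vectors. The orbits of $G$ on the other pairs are given by the equations $\det(y,y')=k$, for $k\in\F_p^\times$. Let $M_k$ be the indicator matrix of such an orbit. Its row sums are $p$. So the part of $K_\theta$ under consideration is $\sum_k\alpha_kM_k$, with $\alpha_k\geq0$ and $\sum_k\alpha_k\ll1/p$.

The entry of $M_kM_k^t$ at $(y,y'')$ is $p$ if $y=y''$, is $0$ if $y$ and $y''$ are distinct and parallel, and is $1$ otherwise. Thus
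\[
M_kM_k^t=pI+J-J_\parallel,
\]
where all entries of $J$ are $1$, and $J_\parallel$ is the indicator matrix of parallelism, which is positive semi-definite. Since $D$ is new, the vector $a=(a_y)_{\pi(y)=c}$ is killed by $J$. Hence $\|M_k^ta\|\leq\sqrt p\,\|a\|$, and the lemma follows.
\end{proof}

\begin{lemma}\label{parallel}
There exists $\delta_0>0$ with the following property. For every $T>0$, for $p$ large in terms of $T$, and for every cusp $y$ of $Y$,
\[
\frac1{m_y}\int_0^T\sum_{y'\parallel y}m_{y'}K_\theta(y,y')\,d\theta\leq\gamma_\beta-\delta_0 .
\]
\end{lemma}

\begin{proof}
We work on $\tH$. Each parabolic fixed point $b$ of $\Pi$ lies above a cusp of $X$, and we write $m_b$ for the integer attached to that cusp. Let $\eta_b$ and $\phi_b$ be the lifts of the corresponding functions to the component at $b$ of the preimage of the punctured disc, extended by $0$. These components are disjoint. Let $\ell_b\subset\Lambda\otimes\Q$ be the line fixed by the monodromy at $b$.

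Fix $c\in\partial$ and a point $b_0$ above it, with stabilizer $\Pi_0$ and line $\ell$. For a $\Pi_0$-invariant function $\psi$ on $\tH$, put $I(\psi)=\int_{\Pi_0\backslash\tH}\phi_{b_0}\psi$. By $G$-invariance, we may assume that $y$ is the image of $b_0$. The image of $b$ is parallel to $y$ exactly when $\ell_b\cap\Lambda$ and $\ell\cap\Lambda$ have the same image in $\Lambda/\gp\Lambda$. Therefore
\[
\sum_{y'\parallel y}m_{y'}K_\theta(y,y')=I(P_\theta\Phi_\gp),\qquad\text{where }\Phi_\gp=\sum_{\ell_b\equiv\ell\bmod\gp}m_b\phi_b
\]
and $P_\theta$ is now the heat operator of $\tH$. Two distinct lines are congruent modulo only finitely many primes. So, as $p\to\infty$, the uniformly bounded functions $\Phi_\gp$ converge pointwise to $\Phi=\sum_{\ell_b=\ell}m_b\phi_b$. By dominated convergence,
\begin{equation}\label{limit}
\lim_{p\to\infty}\int_0^TI(P_\theta\Phi_\gp)\,d\theta=\int_0^TI(P_\theta\Phi)\,d\theta\leq I(\sG\Phi),
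\end{equation}
where $\sG=\int_0^\infty P_\theta\,d\theta$ is the Green operator of $\tH$.

Consider the function
\[
\Psi^0=\Psi_\ell-\sum_{\ell_b=\ell}m_b\eta_b .
\]
It is non-negative, because $\beta(s)\leq s-s_0$ for $s>s_0$. We have $\Delta\Psi^0=\Phi+\rho$, where $\rho=\Delta\Psi_\ell$ is a positive measure. By the Riesz decomposition of a non-negative superharmonic function,
\[
\Psi^0\geq\sG\Phi+\sG\rho .
\]
By Lemma~\ref{strict}, $\rho\neq0$. So $\sG\rho$ is positive everywhere, and $I(\sG\rho)>0$.

Finally, $\Psi-m_cs$ is superharmonic on the punctured disc about $c$. Its means over the circles form a concave function of $s$. By Lemma~\ref{cusp} this function is bounded as $s\to\infty$, hence non-decreasing, and its limit is at most $0$. So $I(\Psi_\ell-m_cs)\leq0$, that is $I(\Psi^0)\leq m_c\gamma_\beta$. We obtain
\[
I(\sG\Phi)\leq m_c\gamma_\beta-I(\sG\rho).
\]
With \eqref{limit}, this proves the lemma, $\delta_0$ being the minimum of $I(\sG\rho)/2m_c$ over $c\in\partial$.
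\end{proof}

\begin{proof}[Proof of Proposition~\ref{arch}]
In \eqref{heat}, apply Lemma~\ref{transverse} to the pairs that are not parallel. Apply \eqref{schur} and Lemma~\ref{parallel} to the others. For $p$ large in terms of $T$, we get
\[
pE_v(D)\leq\bigl(-\delta_0+O(Tp^{-1/2})+O(e^{-\lambda_0T})\bigr)\|D\|^2 .
\]
Taking first $T$ and then $p$ large, we obtain the proposition with $\delta=\delta_0/2$.
\end{proof}

\section{The height inequality and its consequences}\label{end}

\begin{proof}[Proof of Theorem~\ref{height}]
Suppose first that $A[15]$ is constant. In \eqref{neron}, the weights of the archimedean places have sum $1$, and so do the weights of the places above $p$. Let $\delta$ be the least of the constants of Proposition~\ref{arch}. By Propositions~\ref{away}, \ref{atp} and \ref{arch}, we have for $p$ large
\[
\hat h(D)\geq\Bigl(\delta-\frac{|\partial|\log p}{p-C_0}\Bigr)\frac{\|D\|^2}{p}\geq\frac{\delta}{2p}\|D\|^2 .
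\]

In general, let $U'\to U$ be a connected \'etale covering, of degree $n$, over which $A[15]$ is constant. It satisfies (a) and (b). For $p$ large, the map $X'(\gp)\to X(\gp)$ has degree $n$ and is $G$-equivariant. A cuspidal divisor is new exactly when the sum of its translates by $G$ is zero. So the pullback $D'$ of $D$ is new. We have $\hat h(D')=n\hat h(D)$ and $\|D'\|\geq\|D\|$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Over $\Qbar$ this is a consequence of Theorem~\ref{height}, since torsion points have height zero.

In general, spread out $X$, the points of $X-U$, and $A$ with its structures over a smooth connected $\Qbar$-variety $V$. The given data are then the geometric generic fibre. The family is topologically locally trivial, so the fibre at a fixed point $x\in V(\Qbar)$ satisfies (a) and (b). By Abhyankar's lemma, for each $\gp$ there is a connected finite \'etale covering of $V$ over which the curves $X(\gp)$ form a smooth projective family, with the cusps as disjoint sections. A non-zero new divisor that is torsion on the generic fibre thus gives one on the fibre at $x$. This is possible for only finitely many $\gp$.
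\end{proof}

\begin{proof}[Proof of Corollary~\ref{units}]
The new divisors form a free group of rank $|\partial_\gp|-|\partial|$, which gives 1).

If a cuspidal divisor $D$ is torsion, then $\gamma D-D$ is new and torsion for every $\gamma\in G$. So $D$ is invariant under $G$. If $D=\operatorname{div}f$, it follows that $\gamma\mapsto(f\circ\gamma)/f$ is a character of $G$. It is trivial since $G$ is perfect. This proves 2).

Let $e$ be a rational Eisenstein cycle. By Abel's theorem, a multiple of its boundary is principal, so the boundary is invariant under $G$. Hence $\gamma e-e$ is an absolute cycle on which all holomorphic differentials vanish. It is therefore zero, which proves 3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{fuchs}]
By Cohen and Wolfart \cite{CW} for triangle groups, and by M\"oller \cite{Mo} for Veech groups, a torsion-free subgroup $\Gamma'$ of finite index in $\Gamma$ has a modular embedding. This means that for each $\sigma$ there is a holomorphic map $\tau_\sigma:\tH\to\C-\R$ with $\tau_\sigma(\gamma z)=\sigma(\gamma)\tau_\sigma(z)$ for $\gamma\in\Gamma'$. The complex tori $\C^g/(\sO+\sO\tau(z))$ descend to a polarizable family over $U=\Gamma'\backslash\tH$ with monodromy $\Gamma'$. It is algebraic by Borel's theorem, and it satisfies (a).

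Each $\sigma(\Gamma')$ is Zariski dense in $\SL_2$. If (b) failed, Goursat's lemma would give $\sigma\neq\sigma'$ with isomorphic adjoint representations on a subgroup of finite index. They would agree on the invariant trace field $F$, which is absurd.

So Theorem~\ref{main} applies to $U$. For $p$ large we have $\Gamma=\Gamma'\,\Gamma(\gp)$. A torsion cuspidal divisor for $\Gamma(\gp)$ pulls back to a torsion cuspidal divisor on $X(\gp)$, which is invariant under $G$ as we have just seen. Hence it is invariant under $\Gamma$.
\end{proof}

\begin{remark}\label{simple}
Suppose that (a) holds and that the generic fibre of $A$ is geometrically simple. Then (b) holds. Indeed, write $\Lambda\otimes\R=\bigoplus_\sigma V_\sigma$. The algebraic monodromy group of $V_\sigma$ is reductive by Deligne's theorem and contains a non-trivial unipotent element, so it is $\SL_2$. If (b) failed, two of the $V_\sigma$ would become isomorphic on a finite covering of $U$. On that covering the spaces of flat homomorphisms $V_\sigma\to V_{\sigma'}$ are real Hodge structures of dimension at most $1$, hence of type $(0,0)$. So the endomorphism algebra of $A$ would be a division algebra strictly containing $F$. But it acts on the $g$-dimensional rational character space of the torus at a cusp, so its dimension is at most $g$.
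\end{remark}

\end{document}
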